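\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{\textbf{Theorem}}
\newtheorem{proposition}{\textbf{Proposition}}
\newtheorem{lemma}{\textbf{Lemma}}
\newtheorem{assumption}{\textbf{Assumption}}
\newtheorem{remark}{\textbf{Remark}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\range}{range}
\allowdisplaybreaks

\title{Exponential Convergence of Distributed Load-Frequency Control under Load and Line Limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Controllable loads can restore the frequency of a power network at least cost by running a primal-dual algorithm in feedback with the grid. For the automatic load control (ALC) algorithm of Chen, Zhao and Li, exponential convergence has been known only after the load and line limits are removed. We prove that the unmodified algorithm, with its limits and its discontinuous projection, converges exponentially from every initial state. No constraint qualification is needed, and the rate does not depend on the initial state, the disturbance or the limits. The exponential phase follows a transient whose worst-case length we determine up to a constant factor. This transient rules out global exponential stability, but capping the multipliers yields that property with no additional sensing or communication. We also obtain a tracking bound of optimal order in the drift rate and robustness to small errors in the damping coefficients. Finally, we characterize the affinely constrained, smooth, strongly convex programs for which the standard projected primal-dual dynamics is globally exponentially stable. The characterization disproves a conjecture of Qu and Li.
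\end{abstract}

\section{Introduction}

\IEEEPARstart{T}{he} frequency of a power network drifts whenever supply and demand differ, and renewable generation makes such differences larger and more frequent. Controllable loads can help to remove them. However, each load has a limited range and each line a limited capacity, and these limits matter most after large disturbances. A useful bound on the recovery time must therefore remain valid when they are reached.

A common way to design load controllers is to view the grid and the controller together as a primal-dual gradient dynamics (PDGD) for a dispatch problem \cite{zhao,li,mallada}. Along these lines, Chen, Zhao and Li \cite{chen} proposed an automatic load control (ALC) algorithm that uses only local measurements and communication between neighbors. They proved asymptotic convergence of the complete algorithm. Their theorems on exponential convergence and tracking concern a reduced algorithm without limits, and their theorem on inaccurate damping assumes that no load reaches a limit. In \cite[Remark 5]{chen} they ask whether exponential convergence survives the limits, and they pose the design of an exponentially convergent distributed controller as an open problem.

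The difficulty is the projection that keeps the multipliers nonnegative. The projected PDGD is known to converge asymptotically \cite{feijer,cheru,cheru2}, but the projection is incompatible with the Lyapunov functions with cross terms that are used to prove rates. For this reason Qu and Li \cite[Remark 2]{quli} conjectured that it is not exponentially stable. The exponential results that we know of concern other dynamics. For augmented Lagrangian flows, references \cite{quli,dhingra,lzn} give global results when the constraint matrix has full row rank, which two-sided limits violate. Reference \cite{tang} proves semi-global exponential stability when the active constraints are linearly independent, and gives an example where global exponential stability fails. Reference \cite{oza} is the closest in generality. For a proximal augmented Lagrangian flow, it proves semi-global exponential stability with polyhedral constraints and no rank condition, and global exponential stability under a range condition. Other approaches change the metric \cite{bansode}, minimize over some variables exactly \cite{wang}, or rely on strong concavity in the dual variable \cite{you}. Recent work on converter control likewise removes the projection to obtain a semi-global rate \cite{iran}.

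In this paper we analyze the projected dynamics itself, under the assumptions that \cite{chen} uses for the reduced algorithm. There are four contributions.
\begin{itemize}
\item[1)] The complete ALC algorithm converges exponentially from every initial state, at one rate for all feasible disturbances and all limits (Theorem \ref{thm:main}). We also bound the delay before the exponential phase, and we prove a uniform $O(1/t)$ bound on the errors in frequency, load and power flow. Both bounds have optimal order.
\item[2)] The complete algorithm is not globally exponentially stable as soon as one load is adjustable (Proposition \ref{prop:no}). A cap on the multipliers makes it so (Theorem \ref{thm:cap}), which solves the design problem of \cite{chen}.
\item[3)] If the disturbance drifts at a small rate $b$, the capped algorithm tracks the optimum with error $O(\sqrt b)$, and the square root cannot be improved (Theorem \ref{thm:track}). Both algorithms tolerate small damping errors, with finite step sizes and active limits (Theorem \ref{thm:damp}).
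\item[4)] For a smooth, strongly convex program with affine constraints, the projected PDGD is globally exponentially stable if and only if every slack is either identically zero or unbounded on the feasible set (Theorem \ref{thm:general}). This condition holds under the assumptions of \cite{quli}, so the conjecture made there is false.
\end{itemize}

The main tool is a Lyapunov function built from the squared speed of the trajectory and the value of the Lagrangian. The squared speed was used for asymptotic results in \cite{feijer,cheru2}, and combining a potential with its squared gradient goes back to Brayton and Moser \cite{brayton}. We show that this combination decreases over time windows of fixed length, however often the projection switches.

Section \ref{sec:model} gives the model, and Section \ref{sec:alg} recalls the algorithm and adds the cap. Section \ref{sec:main} contains the theorems. Section \ref{sec:cases} proves their sharpness on explicit examples, and Section \ref{sec:concl} concludes.

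\textbf{Notations.} We write $\|\cdot\|$ for the Euclidean norm and its induced matrix norm, $\one$ for the all-ones vector, and $[x;y]$ for stacked columns. The $j$th row of a matrix $G$ is $G_j$, and $y_J$ is the subvector of $y$ indexed by $J$. The positive part is $(\cdot)_+$, and $N_K$ is the normal cone of a convex set $K$.

\section{System Model and Problem Formulation}\label{sec:model}

\subsection{Dynamic Network Model}

We use the linearized model of \cite{chen}. The network is a connected graph with $n$ buses and incidence matrix $A$. The buses are split into generator buses $\mathcal G$ and load buses $\mathcal L$. The frequency deviations $\omega$ and the line flows $P$ obey
\begin{equation}\label{eq:net}
M\dot\omega=p-d-D\omega-AP,\qquad \dot P=BA^\top\omega .
\end{equation}
Here $d$ is the controllable load and $p$ is the uncontrollable injection, called $P^{in}$ in \cite{chen}. The matrices $B$ and $D$ are diagonal and positive definite. The inertia matrix $M$ is diagonal, with $M_i>0$ on $\mathcal G$ and $M_i=0$ on $\mathcal L$. Thus $\omega_{\mathcal L}$ is an affine function of $(d,P,p)$.

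\subsection{Optimal Load Control Problem}

The buses are partitioned into control areas. Let $\bar A$ and $\bar B$ be the parts of $A$ and $B$ that belong to lines inside the areas, and put $W:=\bar B\bar A^\top$ and $S:=\bar AW$. Then $\ker S=\ker W$ and $\range S=\range W^\top$. The optimal load control problem is
\begin{subequations}\label{eq:olc}
\begin{align}
\min_{d,\psi}\quad & c(d):=\textstyle\sum_i c_i(d_i)\\
\text{s.t.}\quad & d+S\psi=p,\\
& \underline d\le d\le\overline d,\qquad \underline P\le W\psi\le\overline P, \label{eq:limits}
\end{align}
\end{subequations}
where $\psi$ is the vector of virtual phase angles. As in the Lagrangian and the algorithm of \cite{chen}, the line limits apply to the virtual flows inside the areas. With $x:=[d;P;\psi]$, we abbreviate \eqref{eq:limits} as $Gx\le h$. The following assumptions are those of \cite[Theorem 2]{chen} and are in force throughout.

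\begin{assumption}
Problem \eqref{eq:olc} is feasible. If $p$ varies in time, this holds at every time.
\end{assumption}

\begin{assumption}
Each $c_i$ is twice differentiable, with $0<u\le c_i''\le\ell$.
\end{assumption}

The optimal load $d^*$ is unique, and hence so are $W\psi^*$ and the optimal slacks $s_j:=h_j-G_jx^*$. Define the inactive set and the \emph{margin} by
\[
J:=\{j: s_j>0\},\qquad s:=\min_{j\in J}s_j ,
\]
with $s=\infty$ if $J$ is empty. We always have $s>0$. The active constraints may be linearly dependent, and their multipliers may vanish or fail to be unique.

\section{Automatic Load Control with Limits}\label{sec:alg}

\subsection{Automatic Load Control Algorithm}

Let $y:=[\gamma^+;\gamma^-;\sigma^+;\sigma^-]$ collect the multipliers of the upper and lower load limits and of the upper and lower line limits. Fix a cap $\Gamma\in(0,\infty]$. For $0\le y\le\Gamma\one$, let $[g]_y$ be the vector obtained from $g$ by setting $g_j$ to zero if $y_j=0$ and $g_j<0$, or if $y_j=\Gamma$ and $g_j>0$. The controller is
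\begin{subequations}\label{eq:alc}
\begin{align}
\dot d&=\Xi_d\big(-\nabla c(d)+\omega+\mu-\gamma^++\gamma^-\big),\label{eq:d}\\
\dot\psi&=\Xi_\psi\big(S\mu-W^\top(\sigma^+-\sigma^-)\big),\label{eq:psi}\\
\dot y&=\Xi_y\,[Gx-h]_y,\\
\dot r&=(D+\Delta)\omega+AP-S\psi,\qquad \mu=\Xi_\mu(r+M\omega).
\end{align}
\end{subequations}
The step-size matrices are diagonal and positive definite, and otherwise arbitrary. The diagonal matrix $\Delta$ is the error in the damping coefficients used by the controller.

For $\Gamma=\infty$ and $\Delta=0$, this is Algorithm 1 of \cite{chen}, up to a rescaling of $r$ that does not affect the closed loop. For $\Gamma<\infty$ we call it the \emph{capped} algorithm. The cap is a local saturation, so the sensing and communication requirements are unchanged. Bounded multipliers are a familiar device in saddle-point methods; see, e.g., \cite{nedic}.

\subsection{Closed-Loop Dynamics and Equilibria}

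Equations \eqref{eq:net} and \eqref{eq:alc} give
\begin{equation}\label{eq:mu}
\dot\mu=\Xi_\mu(p-d-S\psi+\Delta\omega).
\end{equation}
Let $\lambda:=[\omega_{\mathcal G};\mu;y]$, $z:=[x;\lambda]$ and $K:=\{z:0\le y\le\Gamma\one\}$. Define
\begin{equation}
L(x,\lambda):=c(d)+\max_{\omega_{\mathcal L}}\Big\{\omega^\top(p-d-AP)-\tfrac12\omega^\top D\omega\Big\}+\mu^\top(p-d-S\psi)+y^\top(Gx-h).
\end{equation}
The maximizer is the $\omega_{\mathcal L}$ determined by \eqref{eq:net}. The function $L$ is convex in $x$ and concave in $\lambda$, and $F:=[\nabla_xL;-\nabla_\lambda L]$ is globally Lipschitz. With $\Xi:=\mathrm{blockdiag}(\Xi_d,B,\Xi_\psi,M_{\mathcal G}^{-1},\Xi_\mu,\Xi_y)$, the closed loop reads
\begin{equation}\label{eq:flow}
\Xi^{-1}\dot z\in-F(z)+I_\mu\Delta\omega-N_K(z),
\end{equation}
where $I_\mu$ places a vector in the rows of $\mu$. We measure states in the norm $\|z\|_*:=(z^\top\Xi^{-1}z)^{1/2}$.

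We use two classical facts.
\begin{itemize}
\item[(F1)] Let $K$ be closed and convex, and let $f_1(z)$ and $f_2(t)$ be Lipschitz. For every $z(0)\in K$, the inclusion $\dot z\in f_1(z)+f_2(t)-N_K(z)$ has a unique locally Lipschitz solution on $[0,\infty)$. Its right derivative exists at every time and is the element of least norm of the right-hand side \cite[Ch. III]{brezis}.
\item[(F2)] For every matrix $G'$ there is a constant $H$ such that the distance from any point $w$ to any nonempty polyhedron $\{w':G'w'\le h'\}$ is at most $H\|(G'w-h')_+\|$. The constant does not depend on $h'$ \cite{hoffman}.
\end{itemize}
By (F1) in the norm $\|\cdot\|_*$, the closed loop is well posed when $p$ is Lipschitz in time. Dots denote right derivatives, so \eqref{eq:net}, \eqref{eq:alc} and \eqref{eq:mu} hold at every time.

We call a constant \emph{structural} if it depends only on $A,\bar A,B,M,D$, the step sizes, $u$ and $\ell$. In particular, it does not depend on $p$, the limits, $\Gamma$ or the initial state. The letter $C$ denotes a positive structural constant that may change from line to line, and $O(\cdot)$ hides such constants.

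The constraints of \eqref{eq:olc} are affine, so optimal multipliers exist. They are the solutions of
\begin{equation}\label{eq:kkt}
\mu-\gamma^++\gamma^-=\nabla c(d^*),\qquad S\mu=W^\top(\sigma^+-\sigma^-),\qquad y\ge0,\qquad y_J=0 .
\end{equation}
Apply (F2) at the origin, and note that there are finitely many possible sets $J$. This gives a structural $C_H\ge1$ such that, for every feasible $p$, some solution of \eqref{eq:kkt} has norm at most
\begin{equation}\label{eq:cap}
\Gamma_0:=C_H\max_{\underline d\le d\le\overline d}\|\nabla c(d)\| .
\end{equation}
\emph{We always assume $\Gamma\ge\Gamma_0$.} This includes $\Gamma=\infty$, and a finite cap can be chosen without knowing $p$. The set
\begin{equation}
\cS:=\{z\in K:\ d=d^*,\ AP=S\psi=p-d^*,\ \omega_{\mathcal G}=0,\ (\mu,y)\text{ solves \eqref{eq:kkt}}\}
\end{equation}
is then nonempty. Its points are equilibria of \eqref{eq:flow} and saddle points of $L$ on $K$. They have $\omega=0$, they solve \eqref{eq:olc}, and $L$ takes the value $L^*:=c(d^*)$ at each of them. Lemma \ref{lem:eb} below implies that there are no other equilibria when $\Delta$ is small.

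\section{Exponential Convergence, Tracking and Robustness Analysis}\label{sec:main}

Along a trajectory, define the distance to $\cS$, the speed and the \emph{regulation error} by
\begin{gather*}
R(t):=\min_{z^*\in\cS}\|z(t)-z^*\|_*,\qquad v(t):=\|\dot z(t)\|_*,\\
e(t):=\|\omega\|+\|d-d^*\|+\|A(P-P^*)\|+\|W(\psi-\psi^*)\| ,
\end{gather*}
and put $R_0:=R(0)$. Following \cite[Theorem 2]{chen}, \emph{global exponential convergence} means that every trajectory satisfies $R(t)\le C_0\exp(-\rho t)$, where $C_0$ may depend on the trajectory. We call $\cS$ \emph{globally exponentially stable} (GES) if, in addition, $C_0$ can be taken to be a fixed multiple of $R_0$.

\subsection{Global Exponential Convergence Analysis}

The main result covers the original algorithm, $\Gamma=\infty$, as well as the capped one.

\begin{theorem}\label{thm:main}
Let $p$ be constant and $\Delta=0$. Every trajectory of \eqref{eq:net}, \eqref{eq:alc} converges to a point of $\cS$, and $R$ is nonincreasing. There are structural constants $C,\rho>0$ such that, with $t_*:=1+CR_0/s$,
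\begin{align}
R(t)&\le C\min\{R_0,s\}\exp\big(-\rho(t-t_*)\big), && t\ge t_*,\label{eq:exp}\\
e(t)&\le CR_0/t, && t\ge1.\label{eq:poly}
\end{align}
In particular, the complete ALC algorithm converges globally and exponentially, at a rate $\rho$ that is independent of the initial state, the injection and the limits.
\end{theorem}

\begin{proof}
We use the Lyapunov function
\begin{equation}\label{eq:V}
V:=L^*-L(z)+\kappa v^2 ,
\end{equation}
where $\kappa$ is a large structural constant. The following three lemmas are proved in Appendices \ref{app:eb}--\ref{app:lyap}. For later use they allow $\Delta\ne0$ and an injection $p(t)$ with Lipschitz constant $b\ge0$. In that case $\cS$, $L^*$, $J$ and $s$ refer to the current injection.

\begin{lemma}\label{lem:eb}
There is a structural $\delta_1\in(0,1]$ such that, if $\|\Delta\|\le\delta_1$, then at every time:
\begin{itemize}
\item[(i)] $e\le Cv$;
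\item[(ii)] $R\le C(v+\|y_J\|)$, and $y_J=0$ whenever $Cv<s$;
\item[(iii)] $-Cv^2\le L^*-L(z)\le CvR$.
\end{itemize}
\end{lemma}

\begin{lemma}\label{lem:speed}
(i) If $\Delta=0$, then $v(t_2)\le v(t_1)+Cb(1+t_2-t_1)$ for $t_1\le t_2$. If also $b=0$, then $v$ and $R$ are nonincreasing.

(ii) If $b=0$ and $\|\Delta\|\le1$, then $R\le CR_0$ on $[0,1]$ and $v(1)\le CR_0$.
\end{lemma}

\begin{lemma}\label{lem:lyap}
There are structural $\tau\in(0,1]$, $\kappa>0$ and $\delta_0\in(0,\delta_1]$ such that, if $\|\Delta\|\le\delta_0$, then for all $t\ge0$
\begin{gather}
v^2\le V\le Cv(v+R),\qquad \sup_{[t,t+\tau]}v\le C\big(v(t)+b\big),\label{eq:sandwich}\\
V(t+\tau)\le V(t)-\tfrac{\tau}{2}v(t)^2+Cb(b+\Gamma).\label{eq:decrease}
\end{gather}
The last term is read as zero when $b=0$.
\end{lemma}

We first prove \eqref{eq:poly}. By Lemma \ref{lem:speed}, $v$ and $R$ are nonincreasing and $v(t)\le CR_0$ for $t\ge1$. Fix $t\ge1$, and sum \eqref{eq:decrease} over $\lfloor t/\tau\rfloor\ge t/(2\tau)$ consecutive windows starting at $t$. Since $V\ge0$, this gives
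\[
\tfrac t4\,v(2t)^2\le V(t)\le CR_0\,v(t).
\]
Thus $a(t):=tv(t)$ satisfies $a(1)\le C_1R_0$ and $a(2t)^2\le C_1R_0\,a(t)$ for a structural $C_1$. By induction, $a(2^k)\le C_1R_0$ for all $k\ge0$. As $v$ is nonincreasing,
\begin{equation}\label{eq:vt}
v(t)\le 2C_1R_0/t,\qquad t\ge1 .
\end{equation}
Lemma \ref{lem:eb}(i) now gives \eqref{eq:poly}.

By \eqref{eq:vt} and Lemma \ref{lem:eb}(ii), we can choose the constant in $t_*$ so that $y_J=0$ for all $t\ge t_*$. For these times $R\le Cv$, and hence $V\le Cv^2$. Inequality \eqref{eq:decrease} becomes $V(t+\tau)\le(1-1/C)V(t)$, so that
\[
v(t_*+k\tau)^2\le C(1-1/C)^k\,v(t_*)^2,\qquad k\ge0 .
\]
Moreover, $v(t_*)\le C\min\{R_0,s\}$ by \eqref{eq:vt}. This proves \eqref{eq:exp}. Finally, $v$ is integrable, so $z(t)$ converges, and its limit lies in $\cS$.
\end{proof}

\begin{remark} (The Two Phases)
Estimate \eqref{eq:vt} is an analogue, for this saddle flow, of Br\'ezis's estimate for convex gradient flows \cite[Ch. III]{brezis}. A slow phase followed by an exponential one also appears in \cite{cent}, for dynamics that are assumed to be locally strongly contracting. No local stability property is assumed here.
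\end{remark}

\subsection{Global Exponential Stability}

The delay $t_*$ grows with $R_0$. For the original algorithm this cannot be avoided.

\begin{proposition}\label{prop:no}
Let $p$ be constant, $\Delta=0$ and $\Gamma=\infty$. If $\underline d_i<\overline d_i$ for some $i$, then $\cS$ is not GES.
\end{proposition}

\begin{proof}
Take $z^*\in\cS$, and obtain $z(0)$ by adding $\alpha>0$ to both $\gamma_i^+$ and $\gamma_i^-$. One of these two multipliers vanishes on all of $\cS$, so $R_0\ge\alpha/C$. On the other hand, $F(z(0))=F(z^*)$, so $v(0)$ is bounded independently of $\alpha$. Since $v$ is nonincreasing, $R(t)\ge R_0-tv(0)$. Hence $R(t)/R_0\to1$ as $\alpha\to\infty$, for every fixed $t$.
\end{proof}

A finite cap removes this obstruction. In the next theorem $y(0)$ lies in the capped range, and all other components of the initial state are arbitrary.

\begin{theorem}\label{thm:cap}
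Let $p$ be constant, $\Delta=0$ and $\Gamma<\infty$, and put $\theta:=(1+\Gamma/s)^{-1}$. Then $\cS$ is GES: for a structural $\rho>0$,
\begin{equation}\label{eq:ges}
R(t)\le2R_0\exp(-\rho\theta t),\qquad t\ge0 .
\end{equation}
If a measurable mismatch $g(t)$ with $\|g(t)\|\le b_g$ is added to the right-hand side of \eqref{eq:flow}, then \eqref{eq:ges} holds with the additional term $Cb_g/\theta$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:eb}(ii), either $y_J=0$ or $s\le Cv$. In the second case $\|y_J\|\le C\Gamma\le C\Gamma v/s$. In both cases
\begin{equation}\label{eq:globaleb}
R\le Cv/\theta .
\end{equation}
Apply \eqref{eq:vt} with $t$ as the initial time. Together with \eqref{eq:globaleb}, it gives $R(t+T)\le R(t)/2$ for a suitable $T=C/\theta\ge1$. Since $R$ is nonincreasing, \eqref{eq:ges} follows.

With a mismatch, compare $z$ with the unperturbed solution $\hat z$ that satisfies $\hat z(t)=z(t)$. Both $F$ and $N_K$ are monotone, so $\|z-\hat z\|_*\le Cb_gT$ on $[t,t+T]$. Hence $R\le R(t)+Cb_gT$ on this interval, and $R(t+T)\le R(t)/2+Cb_gT$. Summing the geometric series completes the proof.
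\end{proof}

\subsection{Dynamical Tracking Performance and Robustness}

Without limits, the tracking error is at most linear in the drift rate \cite[Theorem 3]{chen}. With limits, the optimal multipliers can jump as $p$ moves, and the correct order is the square root.

\begin{theorem}\label{thm:track}
Let $\Delta=0$ and $\Gamma<\infty$, and let $p(t)$ have Lipschitz constant $b>0$. Then every trajectory satisfies
\begin{equation}
\limsup_{t\to\infty}e(t)\le C\big(b+\sqrt{\Gamma b}\big).
\end{equation}
\end{theorem}

\begin{proof}
By Lemma \ref{lem:eb}(ii) and \eqref{eq:sandwich}, $v^2\le V\le Cv(v+\Gamma)$. By \eqref{eq:decrease}, $V$ grows by a bounded amount over one window, and it decreases whenever it exceeds a fixed threshold. Thus the sequence $V(k\tau)$ is bounded, and \eqref{eq:sandwich} shows that $\bar v:=\limsup_{t\to\infty} v(t)$ is finite.

Let $T$ be a positive multiple of $\tau$. On $[t-T,t]$ we have $v\ge v(t)-Cb(1+T)$, by Lemma \ref{lem:speed}(i). Summing \eqref{eq:decrease} over this interval gives
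\[
\tfrac T2\big(v(t)-Cb(1+T)\big)_+^2\le V(t-T)+CTb(b+\Gamma).
\]
Take the upper limit in $t$ and then square roots. For a structural $C_2$,
\[
\bar v\le Cb(1+T)+\bar v\sqrt{C_2/T}+\sqrt{C_2\bar v\,\Gamma/T}+C\sqrt{b(b+\Gamma)} .
\]
Choose the least multiple $T$ of $\tau$ with $T\ge16C_2+\sqrt{\Gamma/b}$. The second term is then at most $\bar v/4$, and the third is at most $\bar v/4+C_2\sqrt{\Gamma b}$. Hence $\bar v\le C(b+\sqrt{\Gamma b})$, and Lemma \ref{lem:eb}(i) gives the claim.
\end{proof}

The same Lyapunov function handles inaccurate damping coefficients, although the dynamics need no longer be monotone.

\begin{theorem}\label{thm:damp}
Let $p$ be constant and $\|\Delta\|\le\delta_0$, with the structural $\delta_0$ of Lemma \ref{lem:lyap}. For finite or infinite $\Gamma$, every trajectory converges exponentially to a point of $\cS$, at a structural rate. If $\Gamma<\infty$, then $\cS$ is GES, with $R(t)\le C\theta^{-3/2}R_0\exp(-\rho\theta t)$ for a structural $\rho>0$.
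\end{theorem}

\begin{proof}
By \eqref{eq:decrease} and $V\ge0$, the series $\sum_kv(k\tau)^2$ converges. Then $v(t)\to0$ by \eqref{eq:sandwich}. From some time on, Lemma \ref{lem:eb}(ii) gives $R\le Cv$, and therefore $V(t+\tau)\le(1-1/C)V(t)$. By \eqref{eq:sandwich}, $v$ and $R$ decay exponentially at a structural rate, which proves the first claim.

If $\Gamma<\infty$, then \eqref{eq:globaleb} holds at all times, because its proof uses only Lemma \ref{lem:eb}. Hence $V\le Cv^2/\theta$ and $V(t+\tau)\le(1-\theta/C)V(t)$. Lemma \ref{lem:speed}(ii) covers $t\le1$ and gives $V(1)\le CR_0^2/\theta$. The second claim now follows from \eqref{eq:sandwich} and \eqref{eq:globaleb}.
\end{proof}

\begin{remark} (Damping Errors)
Theorem \ref{thm:damp} needs neither the infinite step sizes nor the unsaturated loads assumed in \cite[Theorem 4]{chen}, and it gives a rate. However, we do not claim that $\delta_0$ covers the explicit interval of errors allowed there.
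\end{remark}

\subsection{General Projected Primal-Dual Dynamics}

We now leave the power network and consider a feasible program
\begin{equation}\label{eq:general}
\min_x\ f(x)\qquad\text{s.t.}\quad Ex=h_E,\quad Gx\le h,
\end{equation}
where $f$ is $u$-strongly convex with an $\ell$-Lipschitz gradient, and $E,G$ are arbitrary matrices. With positive diagonal step sizes, its projected PDGD is
\begin{equation}\label{eq:pdgd}
\dot x=-\Xi_x\big(\nabla f(x)+E^\top\nu+G^\top y\big),\qquad\dot\nu=\Xi_\nu(Ex-h_E),\qquad\dot y=\Xi_y[Gx-h]_y ,
\end{equation}
where $\Gamma=\infty$. In this subsection, $L$ is the Lagrangian of \eqref{eq:general}, $\lambda:=[\nu;y]$, $\cS$ is the set of KKT points, and $e:=\|x-x^*\|$. Structural constants depend only on $E,G,u,\ell$ and the step sizes.

\begin{theorem}\label{thm:general}
The conclusions of Theorem \ref{thm:main} hold for \eqref{eq:pdgd}. Moreover, $\cS$ is GES if and only if each slack $h_j-G_jx$ is either identically zero or unbounded on the feasible set. If $[E;G]$ has full row rank, then $\cS$ is GES with structural constants.
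\end{theorem}

\begin{proof}
Lemmas \ref{lem:eb}--\ref{lem:lyap} hold for \eqref{eq:pdgd}, with $b=0$ and $\Delta=0$. Parts (i) and (ii) of Lemma \ref{lem:eb} are Lemma \ref{lem:static} of Appendix \ref{app:eb}, and the proof of part (iii) is unchanged. In Appendices \ref{app:speed} and \ref{app:lyap}, strong convexity of $f$ gives \eqref{eq:pair} and \eqref{eq:diss} with $x$ in place of $(d,\omega)$. Estimate \eqref{eq:primal} is then immediate, and the remaining arguments are unchanged. Hence the proof of Theorem \ref{thm:main} applies and gives \eqref{eq:vt}. As in the proof of Theorem \ref{thm:cap}, GES follows whenever $R\le C'v$ holds at all states, for some constant $C'$.

\emph{Full row rank.} Since $\|x-x^*\|\le Cv$, the first equation of \eqref{eq:pdgd} gives $E^\top(\nu-\nu^*)+G^\top(y-y^*)=O(v)$. Thus $R\le Cv$.

\emph{Sufficiency.} For $j\in J$, the slack is not identically zero, so it is unbounded. It therefore increases along some recession direction of the feasible polyhedron. Adding and scaling these directions gives a vector $w$ with $Ew=0$, $Gw\le0$, and $G_jw\le-1$ for all $j\in J$. Then
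\[
\textstyle\sum_{j\in J}y_j\le-y^\top Gw=w^\top\big(\nabla f(x)+\Xi_x^{-1}\dot x\big)\le\|w\|\big(\|\nabla f(x^*)\|+Cv\big).
\]
Since $y_J=0$ unless $s\le Cv$, it follows that $\|y_J\|\le C'v$ for a constant $C'$ independent of the state. Lemma \ref{lem:eb}(ii) gives the required bound on $R$.

\emph{Necessity.} Suppose that the $j$th slack has supremum $m\in(0,\infty)$ on the feasible set. By linear programming duality, there are $\nu'$ and $w\ge0$ with $E^\top\nu'+G^\top w=-G_j^\top$ and $h_j+h_E^\top\nu'+h^\top w=m$. Let $y'$ be $w$ with its $j$th entry increased by one. Then $E^\top\nu'+G^\top y'=0$ and
\[
\textstyle\sum_ks_ky'_k=h^\top y'+h_E^\top\nu'=m>0 ,
\]
so $y'_k>0$ for some $k\in J$. For $z(0)=z^*+\alpha[0;\nu';y']$ we have $F(z(0))=F(z^*)$ and $R_0\ge\alpha y'_k/C$. As in Proposition \ref{prop:no}, $R(t)/R_0\to1$ as $\alpha\to\infty$, for every fixed $t$.
\end{proof}

\begin{remark} (The Conjecture of Qu and Li)
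Reference \cite{quli} assumes a smooth, strongly convex cost and a constraint matrix of full row rank. By Theorem \ref{thm:general}, the projected PDGD is GES in that setting. In general, whether GES holds depends on neither the cost nor the step sizes. It fails whenever the feasible set is bounded and has more than one point.
\end{remark}

\section{Case Studies}\label{sec:cases}

The examples in this section are analytic. They show that the bounds of Theorems \ref{thm:main}--\ref{thm:track} have the right order.

\subsection{Step Power Change}

Take any network, costs and step sizes, with $\underline d<\overline d$, $\underline P<0<\overline P$ and $\Delta=0$. Let $\Xi_+$ be the step-size matrix of $\gamma^+$. For a small $\beta>0$, set
\[
d=\overline d-\beta\,\Xi_+^{-1}\one,\qquad p=d-\beta\,\Xi_\mu^{-1}\one,\qquad\omega=-\beta\,\frac{\one^\top\Xi_\mu^{-1}\one}{\one^\top D\one}\,\one .
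\]
The injection $p$ is feasible, because it lies within the load limits. The entries of $p-d-D\omega$ sum to zero, so there is $P=O(\beta)$ with $AP=p-d-D\omega$. Keep $d,\omega,P$ constant, set $\psi$, $\gamma^-$ and $\sigma^\pm$ to zero, and let
\[
\mu(t)=(m-\beta t)\one,\qquad\gamma^+(t)=\mu(t)+\omega-\nabla c(d).
\]
Let $m$ exceed a sufficiently large threshold, which can be chosen independently of $\beta$, and let $\Gamma\ge2m$. Substitution shows that these functions solve \eqref{eq:net}, \eqref{eq:alc} for $0\le t\le T:=m/(2\beta)$. Moreover, $R_0\le Cm$.

At time $T$ we have $\|\omega(T)\|\ge\beta/C\ge R_0/(CT)$. As $\beta\to0$, the time $T$ tends to infinity while $R_0$ stays bounded. Thus, on every network, \eqref{eq:poly} has the best order among bounds that are uniform in $p$, even for the frequency alone.

Suppose further that all buses have the same cost, load limits and step sizes. Then $d^*=p$ by Jensen's inequality in each area. Hence $s$ is of order $\beta$, and $\gamma^+=0$ on $\cS$. It follows that $R(T)\ge R_0/C$, although $T\ge R_0/(Cs)$. So the delay $t_*$ in Theorem \ref{thm:main} has optimal order. Taking $\Gamma=2m$ shows that the exponent in \eqref{eq:ges} has optimal order as well.

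\subsection{Dependence on the Operating Point}

Consider two generator buses in one area, joined by a line with limits $\pm1$. Let all network parameters and step sizes equal one, and let
\begin{equation}\label{eq:twobus}
c_1=\tfrac12d_1^2,\quad d_1\in[-1,0],\qquad c_2=\tfrac12d_2^2+d_2,\quad d_2\in[0,1],\qquad p=[q;0],\quad|q|<1 .
\end{equation}
For $q<0$, the optimum is $d^*=[q;0]$, with $\mu^*=q\one$ and $\gamma_2^-=1-q$. For $q>0$, it is $d^*=[0;q]$, with $\mu^*=(1+q)\one$. Because of this jump, no Lipschitz multiplier dynamics, including one based on an augmented Lagrangian, can be GES uniformly in the injection.

\begin{proposition}\label{prop:uniform}
Consider any dynamics $\dot\xi\in\Phi(\xi,q)-N_{K'}(\xi)$, with $K'$ closed and convex and $\Phi$ Lipschitz. Suppose that for each $q\in(-1,1)$ its equilibrium set $\cS_q$ is nonempty, and that on $\cS_q$ the first coordinate of $\xi$ is an optimal multiplier $\mu_1^*$ of \eqref{eq:twobus}. Then the sets $\cS_q$ are not GES with constants independent of $q$.
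\end{proposition}

\begin{proof}
Run the dynamics with $q=a>0$ from a point $\xi(0)\in\cS_{-a}$. Then $\dist(\xi(0),\cS_a)\ge1$. By Gr\"onwall's inequality, $\|\xi(t)-\xi(0)\|\to0$ as $a\to0$, for every fixed $t$. Hence $\dist(\xi(t),\cS_a)/\dist(\xi(0),\cS_a)\to1$.
\end{proof}

\subsection{Continuous Power Change}

Run the capped algorithm on \eqref{eq:twobus}, with $\Delta=0$, a fixed cap and a small $b>0$. Hold $q=-b$ until $v\le b$, $\gamma_2^-\ge1$ and $\gamma_2^+=0$. This takes finite time, by the proof of Theorem \ref{thm:main}. Then reset the clock, and let $q(t)=b(t-1)$ for $0\le t\le T:=\alpha/\sqrt b$, where $\alpha>0$ is a small constant.

By Lemma \ref{lem:speed}(i), $v\le Cb(1+t)=O(\sqrt b)$ on this ramp. If $\alpha$ and $b$ are small enough, no coordinate moves by more than $1/2$, so $\gamma_2^-$ stays positive. Lemma \ref{lem:eb}(i) gives $|d_2|+|\omega_2|=O(\sqrt b)$, so $\gamma_2^+$ stays zero. By \eqref{eq:d},
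\[
\mu_2+\gamma_2^-=1+\dot d_2+d_2-\omega_2=1+O(\sqrt b)\qquad\text{on }[0,T].
\]
Let $\hat e$ be the supremum of $e$ on the ramp. Equation \eqref{eq:mu} gives $|\dot\mu_2|\le C\hat e$. Also $\dot\gamma_2^-\le-d_2\le-q+\hat e$. Integrating over $[0,T]$, we obtain
\[
-C\sqrt b\le C\hat e\,T-\int_0^Tq\,dt=\frac{C\alpha\hat e}{\sqrt b}-\frac{\alpha^2}{2}+\alpha\sqrt b .
\]
Hence $\hat e\ge\sqrt b/C$ for all small $b$. Now return $q$ to $-b$ with slope $-b$, and repeat the procedure indefinitely. The resulting injection is feasible, has Lipschitz constant $b$, and yields $\limsup_{t\to\infty} e(t)\ge\sqrt b/C$. Thus the square root in Theorem \ref{thm:track} is necessary.

\section{Conclusion}\label{sec:concl}

Load and line limits do not destroy the exponential convergence of automatic load control. In the worst case they delay it by a time proportional to the initial distance divided by the margin. Capping the multipliers gives a fully distributed controller that is globally exponentially stable and tracks a drifting optimum. The same analysis determines when the standard projected primal-dual dynamics with affine constraints is globally exponentially stable. Our results concern the linearized network model, and we have not estimated how the structural constants grow with the network. That question and the largest admissible damping error remain open.

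\appendices

\section{Proof of Lemma \ref{lem:eb}}\label{app:eb}

We start with a general error bound. Its first estimate is a form of the known Lipschitz dependence of solutions on polyhedral constraints \cite{yen}. We give a proof because we need constants that are independent of the right-hand sides and of the cap.

\begin{lemma}\label{lem:static}
Consider \eqref{eq:general}, but assume only that $\nabla f$ is $\ell$-Lipschitz and that, for some $u'>0$ and all $x,x'$,
\begin{equation}\label{eq:coercive}
(\nabla f(x)-\nabla f(x'))^\top(x-x')+\|E(x-x')\|^2\ge u'\|x-x'\|^2 .
\end{equation}
Let $x^*$ be feasible, with slacks $s_j$ and inactive set $J$. Suppose that
\[
Y:=\{(\nu,y):\ \nabla f(x^*)+E^\top\nu+G^\top y=0,\ 0\le y\le\Gamma\one,\ y_J=0\}
\]
is nonempty. For any $x$, $\nu$ and $0\le y\le\Gamma\one$, define
\[
\eta:=\|\nabla f(x)+E^\top\nu+G^\top y\|+\|Ex-h_E\|+\|[Gx-h]_y\| .
\]
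Then $\|x-x^*\|\le C\eta$ and $\dist((\nu,y),Y)\le C(\eta+\|y_J\|)$. Moreover, $y_j=0$ whenever $s_j>C\eta$. Here $C$ depends only on $E,G,u',\ell$.
\end{lemma}

\begin{proof}
Fix $(\nu^*,y^*)\in Y$ and put $w:=x-x^*$. By the definition of the projection,
\begin{equation}\label{eq:signs}
y_j>0\ \Rightarrow\ G_jw-s_j\ge-\eta,\qquad\quad y_j<\Gamma\ \Rightarrow\ G_jw-s_j\le\eta .
\end{equation}
If $y_j>y_j^*$, this gives $G_jw\ge-\eta$. If $y_j<y_j^*$, then $s_j=0$, and so $G_jw\le\eta$. Also $\|Ew\|\le\eta$. By (F2), there is $w'$ with $\|w-w'\|\le C\eta$ and
\[
Ew'=0,\qquad G_jw'\ge0\ \text{ if }y_j>y_j^*,\qquad G_jw'\le0\ \text{ if }y_j<y_j^* .
\]
Only finitely many such cones exist, so $C$ is uniform. Since $(y-y^*)^\top Gw'\ge0$, subtracting the two stationarity relations gives $(\nabla f(x)-\nabla f(x^*))^\top w'\le\eta\|w'\|$. By \eqref{eq:coercive},
\[
u'\|w\|^2\le\eta\|w'\|+\ell\|w\|\,\|w-w'\|+\eta^2\le C\eta\|w\|+C\eta^2 .
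\]
Thus $\|w\|\le C\eta$. It follows that $(\nu,y)$ violates the system defining $Y$ by at most $C(\eta+\|y_J\|)$, and (F2) gives the second estimate. Finally, if $y_j>0$, then \eqref{eq:signs} gives $s_j\le G_jw+\eta\le C\eta$.
\end{proof}

We return to the closed loop and first bound the frequency. The graph is connected and $A^\top\omega=B^{-1}\dot P=O(v)$, so $\omega$ is within $O(v)$ of a multiple of $\one$. Sum the swing equations in \eqref{eq:net} and the equations \eqref{eq:mu} over all buses. Since $\one^\top A=0$ and $\one^\top S=0$,
\[
\one^\top D\omega=\one^\top(p-d)+O(v)=-\one^\top\Delta\omega+O(v).
\]
Hence $\|\omega\|\le Cv+C\|\Delta\|\,\|\omega\|$. For a small structural $\delta_1$, this gives $\|\omega\|\le Cv$.

Next, replace $\psi$ by its orthogonal projection onto $\range S$, which changes neither $S\psi$ nor $W\psi$. On this subspace $\|\psi\|\le C(\|d\|+\|d+S\psi\|)$ for every $d$. Therefore problem \eqref{eq:olc} satisfies \eqref{eq:coercive} in the variable $(d,\psi)$, with a structural $u'$. Apply Lemma \ref{lem:static} with $\nu=-\mu$. The set $Y$ is nonempty because $\Gamma\ge\Gamma_0$, and $\eta\le C(v+\|\omega\|)\le Cv$ by \eqref{eq:alc} and \eqref{eq:mu}. In addition,
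\[
A(P-P^*)=-(d-d^*)-D\omega-M\dot\omega=O(v).
\]
This proves (i). The set $\cS$ is the product of a set of vectors $x^*$ and a set of vectors $\lambda^*$. It is invariant under shifts of $P$ by $\ker A$ and of $\psi$ by $\ker S$. Hence the nearest $x^*$ satisfies $\|x-x^*\|\le Cv$, and (ii) follows from Lemma \ref{lem:static}.

For (iii), use this $x^*$. The saddle property and convexity give
\[
L(x,\lambda)-L^*\le L(x,\lambda)-L(x^*,\lambda)\le\nabla_xL(z)^\top(x-x^*)\le Cv^2 .
\]
For the nearest $\lambda^*$, the saddle property and concavity give
\[
L^*-L(x,\lambda)\le L(x,\lambda^*)-L(x,\lambda)\le\nabla_\lambda L(z)^\top(\lambda^*-\lambda).
\]
By \eqref{eq:flow}, $\nabla_\lambda L(z)$ is the sum of a vector of norm $O(v)$ and a normal vector to the dual domain at $\lambda$. The normal vector has a nonpositive inner product with $\lambda^*-\lambda$. So the last expression is at most $CvR$. \hfill$\square$

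\section{Proof of Lemma \ref{lem:speed}}\label{app:speed}

Let $\delta:=\|\Delta\|\le1$. Consider two solutions $z,z'$ with injections $p,p'$, and mark their differences by a tilde. The bilinear terms of $L$ cancel in $\tilde z^\top\tilde F$. Using $(\tilde d+A\tilde P)_{\mathcal L}=(\tilde p-D\tilde\omega)_{\mathcal L}$, we obtain
\[
\tilde z^\top\tilde F=\tilde d^\top\big(\nabla c(d)-\nabla c(d')\big)+\tilde\omega^\top D\tilde\omega-\tilde p^\top(\tilde\omega+\tilde\mu).
\]
The normal cone is monotone, so $\frac12\frac{d}{dt}\|\tilde z\|_*^2\le-\tilde z^\top\tilde F+\tilde\mu^\top\Delta\tilde\omega$. Young's inequality gives
\begin{equation}\label{eq:pair}
\frac{d}{dt}\|\tilde z\|_*^2+\frac1C\big(\|\tilde d\|^2+\|\tilde\omega\|^2\big)\le C\big(\delta^2\|\tilde z\|_*^2+\|\tilde p\|\,\|\tilde z\|_*+\|\tilde p\|^2\big).
\end{equation}
Take $z'(t)=z(t+a)$, integrate from $t_1$ to $t_2$, divide by $a^2$, and let $a\downarrow0$. By (F1) and dominated convergence,
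\begin{equation}\label{eq:diss}
v(t_2)^2+\frac1C\int_{t_1}^{t_2}\big(\|\dot d\|^2+\|\dot\omega\|^2\big)\,dt\le v(t_1)^2+C\int_{t_1}^{t_2}\big(\delta^2v^2+bv+b^2\big)\,dt .
\end{equation}

(i) Let $\delta=0$. If $b=0$, then $v$ is nonincreasing by \eqref{eq:diss}. So is $R$, by \eqref{eq:pair} with a constant solution $z'\in\cS$. If $b>0$, let $U(t_2)$ be $b^2$ plus the right-hand side of \eqref{eq:diss}. Then $v^2+b^2\le U$, and so $\dot U\le Cb\sqrt U$. Hence $v(t_2)\le\sqrt{U(t_2)}\le v(t_1)+b+Cb(t_2-t_1)$.

(ii) Let $z^*\in\cS$ be nearest to $z(0)$. By \eqref{eq:pair} and Gr\"onwall's inequality, $\|z(t)-z^*\|_*\le CR_0$ on $[0,1]$. On this interval, all components of $\dot z$ other than $\dot y$ are therefore $O(R_0)$, and $G_jx-h_j=-s_j+O(R_0)$. Fix a large structural $C_3$. If $s_j\le C_3R_0$, then $\dot y_j=O(R_0)$. Otherwise $y_j^*=0$, so $y_j(0)\le CR_0$, while $G_jx-h_j\le-s_j/2$ on $[0,1]$. For $C_3$ large enough, $y_j$ reaches zero before time $1$ and stays there, so $\dot y_j(1)=0$. Thus $v(1)\le CR_0$. \hfill$\square$

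\section{Proof of Lemma \ref{lem:lyap}}\label{app:lyap}

Let $\delta:=\|\Delta\|\le\delta_1$, and fix a window $I$ of length $\tau\le1$. In this proof $C$ does not depend on $\tau$, whereas $C_\tau$ may. Let $v_0$ and $v_1$ be the speeds at the left and right ends of $I$, and define
\[
\hat v:=\sup_Iv,\qquad\varepsilon^2:=\int_I\big(\|\dot d\|^2+\|\dot\omega\|^2\big)\,dt .
\]
By \eqref{eq:diss} and Gr\"onwall's inequality, $\hat v\le C(v_0+b)$. This is the second assertion of \eqref{eq:sandwich}. On any subinterval of $I$, the last term of \eqref{eq:diss} is therefore at most $Z:=C(\delta^2v_0^2+bv_0+b^2)$. Put $Q:=v_0^2-v_1^2+Z$. Applying \eqref{eq:diss} on $I$, and from $t\in I$ to the right end of $I$, gives
\begin{equation}\label{eq:Q}
0\le\varepsilon^2\le CQ,\qquad v(t)^2\ge v_1^2-Z=v_0^2-Q .
\end{equation}

\emph{Step 1) The primal speed.} The variables $P$ and $\psi$ do not appear in the dissipation $\varepsilon$. We claim that nevertheless
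\begin{equation}\label{eq:primal}
\int_I\|\dot x\|^2\,dt\le C_\tau(\varepsilon^2+b^2)+C\tau^3\hat v^2 .
\end{equation}

Consider one of the $2n$ load multipliers $y_j$. The function $g_j:=G_jx-h_j$ depends only on $d$, so it varies by at most $\varepsilon$ on $I$. If $g_j$ vanishes somewhere on $I$, then $\dot y_j=O(\varepsilon)$ on $I$. Otherwise $g_j$ has constant sign. In that case $\dot y_j$ is a fixed multiple of $g_j$ until $y_j$ reaches the end of $[0,\Gamma]$ toward which it moves, and $\dot y_j=0$ afterwards. In both cases, one cut divides $I$ into intervals on each of which $\dot y_j$ is within $O(\varepsilon)$ of a constant. Hence there is a subinterval $I'$ of length $\tau/(2n+1)$ on which $\dot\gamma^+-\dot\gamma^-$ is within $O(\varepsilon)$ of a constant vector.

Choose a smooth $\phi\ge0$, compactly supported in the interior of $I'$, with $\int\phi=1$ and $|\phi|,|\phi'|,|\phi''|\le C_\tau$. Solving \eqref{eq:d} for $\mu$ and integrating by parts gives
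\[
\int\phi''\mu=\int\phi''\,\Xi_d^{-1}\dot d-\int\phi'\,\frac{d}{dt}\big(\nabla c(d)-\omega+\gamma^+-\gamma^-\big).
\]
Since $\int\phi'=0$, the constant part of $\dot\gamma^+-\dot\gamma^-$ drops out. Thus $\|\int\phi''\mu\|\le C_\tau\varepsilon$. In the same way, \eqref{eq:mu} and \eqref{eq:net} give
\begin{align*}
S\int\phi\,\dot\psi&=\int\phi\,(\dot p-\dot d+\Delta\dot\omega)-\Xi_\mu^{-1}\int\phi''\mu,\\
A\int\phi\,\dot P&=\int\phi\,(\dot p-\dot d-D\dot\omega)+\int\phi'M\dot\omega .
\end{align*}
Both right-hand sides have norm at most $C_\tau(\varepsilon+b)$. The vector $\dot\psi$ lies in $\Xi_\psi\range S$, on which $S$ is injective. The vector $\dot P$ lies in $B\range A^\top$, on which $A$ is injective. So the averages $\int\phi\,\dot\psi$ and $\int\phi\,\dot P$ also have norm at most $C_\tau(\varepsilon+b)$. Finally, $\dot P=BA^\top\omega$ varies by at most $C\varepsilon$ on $I$, and by \eqref{eq:psi}, $\dot\psi$ varies by at most $C\tau\hat v$. Therefore $\|\dot P\|+\|\dot\psi\|\le C_\tau(\varepsilon+b)+C\tau\hat v$ on $I$, which proves \eqref{eq:primal}.

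\emph{Step 2) The Lagrangian.} Each $\dot y_j$ is either zero or equal to its unprojected value, so $(Gx-h)^\top\dot y=\dot y^\top\Xi_y^{-1}\dot y$. Writing $\|\dot x\|_*$ for the norm of $[\dot x;0]$, the chain rule gives, almost everywhere,
\[
\frac{dL}{dt}=v^2-2\|\dot x\|_*^2-\dot\mu^\top\Delta\omega+(\omega+\mu)^\top\dot p .
\]
By Lemma \ref{lem:eb}(i), $|\dot\mu^\top\Delta\omega|\le C\delta v^2$.

If $b=0$, the last term vanishes and $L^*$ is constant. If $b>0$, we may assume $\Gamma<\infty$. Then \eqref{eq:d}, \eqref{eq:cap} and Lemma \ref{lem:eb}(i) give $\|\omega+\mu\|\le C(v+\Gamma)$. The optimal value $L^*$ is a convex function of $p$, and at every feasible $p$ it has a subgradient $\mu^*$ of norm at most $\Gamma$. So $L^*$ is $\Gamma b$-Lipschitz in time.

Combining these facts with \eqref{eq:Q}, \eqref{eq:primal} and $\hat v\le C(v_0+b)$, we find that the increment of $L^*-L$ over $I$ is at most
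\[
-\tau\big(1-C\tau^2-C\delta\big)v_0^2+C_\tau Q+C_\tau b(v_0+b+\Gamma).
\]

\emph{Step 3) Choice of constants.} The increment of $\kappa v^2$ over $I$ equals $\kappa(Z-Q)$. First fix $\tau$ so that $C\tau^2\le1/8$. Next fix $\kappa\ge C_\tau$ so large that Lemma \ref{lem:eb}(iii) gives $V\ge v^2$. The same lemma gives $V\le Cv(v+R)$. The terms in $Q$ now have a nonpositive sum. Then fix $\delta_0\le\delta_1$ so that the terms in $\delta v_0^2$ and $\delta^2v_0^2$ total at most $\tau v_0^2/8$. All three choices are structural, and the increment of $V$ over $I$ is at most
\[
-\tfrac34\tau v_0^2+Cb(v_0+b+\Gamma)\le-\tfrac12\tau v_0^2+Cb(b+\Gamma).
\]
This is \eqref{eq:decrease}. \hfill$\square$

\end{document}
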